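\documentclass[10pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\newcommand*\mR{\mathbb{R}}
\newcommand*\mE{\mathbb{E}}
\newcommand*\mB{\mathbb{B}}
\newcommand*\mL{\mathcal{L}}
\newcommand*\cD{\mathcal{D}}
\newcommand*\cX{\mathcal{X}}
\newcommand*\cI{\mathcal{I}}
\newcommand*\cN{\mathcal{N}}
\newcommand*\cA{\mathcal{A}}
\newcommand*\cB{\mathcal{B}}
\newcommand*\cM{\mathcal{M}}
\newcommand*\cT{\mathcal{T}}
\newcommand*\bu{\mathbf{u}}
\newcommand*\eps{\varepsilon}
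\newcommand*\hU{\widehat{U}}
\newcommand*\hW{\widehat{W}}
\newcommand*\hG{\widehat{G}}
\newcommand{\dm}[1]{\frac{\delta #1}{\delta m}}

\subjclass[2020]{35Q89, 49N80, 35R15, 60H15, 35S10, 35K08}
\title[Master equation with local couplings]{Global classical solutions of the master equation for mean field games with local couplings and common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the master equation of a monotone mean field game with local coupling has a unique classical solution on every time interval. The Hamiltonian depends on the pointwise value of the density and need not be separable. The individual noise is a L\'evy process of order greater than one, and the common noise is an arbitrary L\'evy process. Apart from smoothness and monotonicity, we only need an a priori bound on the density and on the $C^1$ norm of the value function. We prove this bound for four classes of Hamiltonians, which contain the quadratic congestion model. This answers a question of Ambrose and M\'esz\'aros, who constructed short-time solutions without common noise. The result is new already for the Laplacian. For bounded separable couplings we also extend the solution H\"older continuously to all probability measures.
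\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper deals with the master equation for mean field games (MFGs) in which each player reacts to the density of the population at her own position. In the absence of common noise, the equilibria of such a game are described by the system
\begin{equation}\label{eq:MFG}
\begin{cases}
-\partial_t u-\mL u+H(x,Du,m(t,x))=0 &\text{in }(t_0,T)\times\mR^d,\\
\partial_t m-\mL^*m-\Div\big(mD_pH(x,Du,m(t,x))\big)=0 &\text{in }(t_0,T)\times\mR^d,\\
m(t_0)=\mu,\qquad u(T,x)=G(x,m(T)).
\end{cases}
\end{equation}
The last argument of $H=H(x,p,r)$ is a real number, and for this reason the coupling is called \emph{local}. The terminal cost $G$ is a smoothing function of the measure. The individual noise is generated by a L\'evy operator
\begin{equation}\label{eq:operator}
\mL\phi(x)=B\cdot D\phi(x)+\Div(AD\phi(x))+\int_{\mR^d}\big(\phi(x+y)-\phi(x)-D\phi(x)\cdot y\,\mathbf 1_{|y|<1}\big)\,\mathfrak n(dy),
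\end{equation}
with $A\geq0$ and $\int(1\wedge|y|^2)\,\mathfrak n(dy)<\infty$, and $\mL^*$ is its adjoint. We require $\mL$ to have order $\alpha\in(1,2]$, as $\Delta$ and $-(-\Delta)^{\alpha/2}$ do. We also allow a common noise, that is, a L\'evy process which displaces all players at once. Its generator $\mL^0$ is any operator of the form \eqref{eq:operator}, possibly zero.

MFGs go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e, and Caines \cite{HMC}. Local couplings are the usual way to model crowd aversion, with $H=H_0(x,p)-f(x,r)$, and congestion, with $H=|p|^2(1+r)^{-\gamma}-f(x,r)$. The system \eqref{eq:MFG} has a large literature. Lions \cite{Lions} found a monotonicity condition which gives uniqueness for non-separable $H$. Weak solutions were constructed by Porretta \cite{Por} and by Achdou and Porretta \cite{AP}. Classical solutions are known under growth or structure conditions, see \cite{LL,CLLP,GPV,CG}. In the presence of common noise, Djete \cite{Djete} recently obtained relaxed equilibria for bounded density-dependent coefficients and related them to $N$-player games.

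Our main result is Theorem~\ref{th:ME}. It states that for every $T>0$ there is exactly one classical solution $U=U(t,x,m)$ of the master equation
\begin{equation}\label{eq:master}
\begin{cases}
\displaystyle -\partial_tU-\mL_xU-\mathcal CU+H(x,D_xU,m(x))\\
\displaystyle\qquad-\int_{\mR^d}\dm U(t,x,m,y)\Big[\mL^*m+\Div\big(mD_pH(\cdot,D_xU(t,\cdot,m),m)\big)\Big](y)\,dy=0,\\
U(T,x,m)=G(x,m),
\end{cases}
\end{equation}
where $t\in(0,T)$, $x\in\mR^d$, and $m$ is a probability density with two derivatives. The common noise enters through
\[
\mathcal CU(t,x,m)=\mL^0_z\big[U(t,x+z,m(\cdot-z))\big]\Big|_{z=0}.
\]
For Brownian common noise these are the usual second order terms, see Remark~\ref{rem:second}.

For nonlocal couplings, global classical solutions under monotonicity are due to Chassagneux, Crisan, and Delarue \cite{CCD} and, with common noise, to Cardaliaguet, Delarue, Lasry, and Lions \cite{CDLL}; see also \cite{CD}. Later work covers, among other things, non-separable displacement monotone Hamiltonians \cite{GMMZ}, weak solutions \cite{MZ,Ber}, common jumps \cite{Ber}, and games of controls \cite{JM}. Jakobsen and Rutkowski \cite{JR} treated L\'evy individual noise on the whole space, without common noise. In these works the data are continuous for a weak or a Wasserstein topology, which rules out local couplings.

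Much less is known in the local case. Cardaliaguet \cite{Car} remarked that even the meaning of the master equation is then unclear, and he avoided it by regularizing the coupling. Indeed, $\dm U$ can be unbounded near $x=y$, see Example~\ref{ex:green}. The closest result to ours is that of Ambrose and M\'esz\'aros \cite{AM}. They solve \eqref{eq:master} on the torus, for $\mL=\Delta$ and $\mL^0=0$, with $m$ in a ball of a Sobolev space of high order, and for a short time which depends on the ball. They ask whether the solution is global under the generalized Lasry--Lions condition \cite[(1.6)]{AP}. We know of no earlier global classical solutions of \eqref{eq:master}, and of no earlier classical solutions with common noise.

We give a positive answer under a locally uniform version of that condition, provided that the MFG system obeys an a priori bound for $u$, $Du$, and $m$ in the supremum norm. No estimate of higher derivatives is assumed. Proposition~\ref{prop:apriori} establishes the bound for four classes of Hamiltonians, so for these classes the result is unconditional. We do not treat local terminal costs or Hamiltonians which are singular at $r=0$.

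The approach comes from \cite{JR}. The idea there is that one estimate, the $L^1$ bound on the derivatives of the heat kernel, can replace parabolic regularity theory in the whole linearization program of \cite{CDLL}, once the equations are written in Duhamel form. This suits our problem for two reasons. Duhamel's formula commutes with conditional expectations, so it survives the addition of common noise. It also shows that the density gains as much regularity as a local coupling needs, so the system closes with $u(t)\in C^1_b$ and $m(t)\in L^1\cap C_0$. Three further steps are required. First, monotonicity controls only the expected $L^1$ norm of a flux, whereas a local coupling calls for bounds which are uniform in $x$ and in the noise. Theorem~\ref{th:linsyst} bridges this gap. Its last step is the decoupling field argument familiar from \cite{CCD,CD}. Second, we need a gradient bound for backward stochastic equations with quadratic growth and no modulus of continuity for the coefficients. This is Lemma~\ref{lem:natural}, in which we combine the heat kernel bound with the adjoint method \cite{Evans,CG}. Third, we get all spatial regularity from translation invariance and the implicit function theorem, following the parameter trick of Angenent \cite{Ang}. The same invariance yields the estimate which proves uniqueness for \eqref{eq:master}. The moving frame and the continuation in a parameter are taken from \cite{CDLL}, and the treatment of the common noise as an extra variable from \cite{Ber,MB}.

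Section~\ref{sec:prelim} contains notation, assumptions, and examples. Section~\ref{sec:single} is about single equations. We solve the MFG system in Section~\ref{sec:mfg}, study the resulting function $U$ in Section~\ref{sec:further}, and prove the main theorem in Section~\ref{sec:master}.

\subsection{Overview of the results}
\begin{itemize}
\item Global well-posedness of the master equation with local coupling -- Theorem~\ref{th:ME}:
\begin{itemize}
\item Any horizon and dimension, with no size, positivity, or moment condition on the density.
\item Non-separable Hamiltonians, including quadratic congestion for all $\gamma\in[0,2]$.
\item Local, nonlocal, or mixed individual noise, and arbitrary L\'evy common noise.
\end{itemize}
\item Well-posedness of the MFG system with common noise, with $C^\infty$ dependence on the initial density -- Theorem~\ref{th:MFG}.
\item H\"older continuous extension of $U$ to singular measures -- Theorem~\ref{th:ext}.
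\item A gradient bound for backward stochastic equations with quadratic growth -- Lemma~\ref{lem:natural}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
The horizon $T$ is fixed. We write $C$ for constants which depend on the data, and $C_R$ if they also depend on a bound $R$. They never depend on the initial time or on the path of the noise. We let $\|\cdot\|_p$ be the norm of $L^p(\mR^d)$ and $[\cdot]_\theta$ the $\theta$-H\"older seminorm, and we put $\langle\phi,\rho\rangle=\int\phi\cdot\rho\,dx$ and $\tau_a\phi=\phi(\cdot+a)$. The space $C^k_b$ consists of functions on $\mR^d$ with bounded continuous derivatives up to order $k$.

\subsection{Spaces of densities and derivatives}\label{sec:dens}
Let $E=L^1(\mR^d)\cap C_0(\mR^d)$ with the norm $\|\cdot\|_1+\|\cdot\|_\infty$, let $E_0=\{\rho\in E:\int\rho=0\}$, and let $E^k$ be the space of functions whose derivatives up to order $k$ are in $E$. Set
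\[
\cD=\Big\{m\in E:\ m\geq0,\ \int m=1\Big\},\qquad \cD_R=\{m\in\cD:\|m\|_\infty\leq R\},\qquad \cD^k=\cD\cap E^k.
\]
The set $\cD^k$ carries the topology of $E^k$. If $m\in E^k$, then $a\mapsto\tau_am$ is a $C^k$ map into $E$.

A map from $\mR^d\times\cD$ to a Banach space is \emph{of class $C^k$} if it is locally the restriction of a Fr\'echet $C^k$ map defined on an open subset of $\mR^d\times E$. The derivative with respect to $m$ in the direction $\rho$ is written $\partial_m(\cdot)[\rho]$. We only use directions in $\mR^d\times E_0$, and norms of derivatives refer to these directions. For each $m\in\cD$ the differences $m'-m$, $m'\in\cD$, span $E_0$, as one sees by writing $\rho=\rho^+-\rho^-$. Hence the derivatives do not depend on the extension.

The \emph{lift} of a function $W(x,m)$, which may also depend on $t$, is the function-valued map
\[
\hW(z,m)=\tau_z\big[W(\cdot,\tau_{-z}m)\big].
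\]
It satisfies
\begin{equation}\label{eq:cov}
\tau_a\hW(z,m)=\hW(z+a,\tau_am).
\end{equation}

\subsection{The heat kernel}
Let $L$ and $Z$ be independent L\'evy processes with generators $\mL$ and $\mL^0$, see \cite{Sato}. Put $P_t\phi(x)=\mathbf E\,\phi(x+L_t)$ and $P_t^*\phi(x)=\mathbf E\,\phi(x-L_t)$. The semigroup $P^*_t$ is strongly continuous on $E$, and $\mL^*\colon E^2\to E_0$ is bounded. Throughout the paper we assume the first order part of the heat kernel condition of \cite{JR}.
\begin{description}
\item[(K)] There are $\alpha\in(1,2]$ and $\mathcal K>0$ such that $L_t$ has a density $K_t$ with $\|DK_t\|_1\leq\mathcal Kt^{-1/\alpha}$ for $t\in(0,T]$.
\end{description}

\begin{lemma}\label{lem:heat}
Let $Q_t$ be $P_t$ or $P_t^*$, and let $t\in(0,T]$, $k\in\{0,1,\ldots\}$, $p\in\{1,\infty\}$, $\theta\in(0,1]$. Then
\begin{align}
\|D^kQ_t\phi\|_p&\leq Ct^{-k/\alpha}\|\phi\|_p, & \|D^kQ_t\phi\|_\infty&\leq Ct^{-(d+k)/\alpha}\|\phi\|_1,\label{eq:heat1}\\
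\|(\tau_a-1)D^kQ_t\phi\|_p&\leq C|a|^\theta t^{-(k+\theta)/\alpha}\|\phi\|_p, & \|DQ_t\phi\|_\infty&\leq Ct^{-(1-\theta)/\alpha}[\phi]_\theta.\label{eq:heat2}
\end{align}
\end{lemma}
\begin{proof}
The first bound follows from (K) and $Q_t=(Q_{t/k})^k$. It implies the second because $W^{d,1}\subset L^\infty$, and the third by interpolation between $k$ and $k+1$. For the fourth, mollify $\phi$ at scale $\eps=t^{1/\alpha}$ and use $\|\phi-\phi_\eps\|_\infty\leq\eps^\theta[\phi]_\theta$ and $\|D\phi_\eps\|_\infty\leq C\eps^{\theta-1}[\phi]_\theta$.
\end{proof}

By \emph{Gr\"onwall's inequality} we mean the following fact, or its time reversal. If $y\geq0$ is bounded and measurable and $y(s)\leq c_1+c_2\int_t^s(s-\sigma)^{-1/\alpha}y(\sigma)\,d\sigma$ on $[t,T]$, then $y\leq C(c_2,T,\alpha)c_1$. To prove it, multiply by $e^{-Ns}$, where $N$ is so large that $c_2\int_0^\infty\sigma^{-1/\alpha}e^{-N\sigma}d\sigma\leq\frac12$.

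\subsection{Assumptions}\label{sec:assume}
\subsubsection{Smoothness}
\begin{description}
\item[(H)] $H\colon\mR^d\times\mR^d\times\mR\to\mR$ is smooth. It is bounded, and so is each of its derivatives, on the sets $\{|p|+|r|\leq R\}$.
\item[(G)] $G$ is defined on $\mR^d\times E$ and $\hG\colon\mR^d\times E\to C^2_b$ is smooth. The map $\hG$ and each of its derivatives are bounded on the sets $\{\|m\|_E\leq R\}$. Moreover, $\sup_{m\in\cD}\|G(\cdot,m)\|_{C^1_b}<\infty$.
\end{description}
The values of $H$ for $r<0$ play no role in the results. In the examples we modify $H$ there if necessary.

\subsubsection{Monotonicity}
\begin{description}
\item[(M)] $\langle G(\cdot,m)-G(\cdot,m'),m-m'\rangle\geq0$ for $m,m'\in\cD$. For every $R$ there is $\kappa>0$ such that
\begin{equation}\label{eq:M}
-\partial_rH\,\eta^2+r\,\xi\cdot\big(D^2_{pp}H\,\xi+\partial_rD_pH\,\eta\big)\geq\kappa\,r\,\big|D^2_{pp}H\,\xi+\partial_rD_pH\,\eta\big|^2
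\end{equation}
for all $(\xi,\eta)\in\mR^d\times\mR$, at all points with $|p|\leq R$ and $0\leq r\leq R$.
\end{description}
With $\kappa=0$, inequality \eqref{eq:M} is the non-strict form of the condition of Lions \cite{Lions,AP}. It implies $D^2_{pp}H\geq0$ and $\partial_rH\leq0$ for $r\geq0$. Neither of these inequalities has to be strict.

\subsubsection{Growth}
The next assumption refers to the system $S_\lambda(t_0,z,\mu)$ of Definition~\ref{def:MFG}. This is the MFG system with common noise and with the Hamiltonian $\lambda H$.
\begin{description}
\item[(B)] For every $R$ there is $C_R$ such that all solutions of $S_\lambda(t_0,z,\mu)$ with $\lambda\in[0,1]$, $t_0\in[0,T]$, $z\in\mR^d$, and $\mu\in\cD_R$ satisfy $|u|+|Du|+m\leq C_R$.
\end{description}
We prove in Proposition~\ref{prop:apriori} that each of the following conditions, imposed for $r\geq0$, is sufficient for (B). Two of them use the lower bound
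\begin{equation}\label{eq:beta}
H(x,p,r)\geq-C(1+r^\beta),\qquad\text{where }0\leq\beta\leq1\text{ and }d\beta<\alpha.
\end{equation}
\begin{description}
\item[(B1)] $D_pH$ is bounded.
\item[(B2)] $\alpha=2$, $|D_pH|\leq C(1+|p|)$, and \eqref{eq:beta} holds.
\item[(B3)] $H=H_0(p)-f(x,r)$, \eqref{eq:beta} holds, and for some $q>1$,
\[
|DH_0|\leq C(1+|p|^{q-1}),\qquad p\cdot DH_0-H_0\geq C^{-1}|p|^q-C,\qquad (q-1)(2-\alpha+d\beta)<\alpha-1.
\]
\item[(B4)] $\mL=\Delta$, $\mL^0=0$, and $H=|p|^2-f_0(r)-f_1(x,r)$, where $f_0$ is smooth and nondecreasing and $f_1$ is bounded.
\end{description}
The common noise is arbitrary in (B1)--(B3), and the growth in $r$ is arbitrary in (B1) and (B4).

\begin{remark}\label{rem:torus}
All the proofs apply without change on the torus, which is the setting of \cite{AM,Car}. There $E=C(\mathbb T^d)$, and $|x|$ denotes the distance to the origin. One may also let $H$ depend on $t$, if $H$ and its derivatives in $(x,p,r)$ are continuous in $t$ uniformly on the sets in (H), and the assumptions hold uniformly in $t$.
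\end{remark}

\subsection{Examples}
Condition (K) holds for $\Delta$ with $\alpha=2$ and for $-(-\Delta)^{\alpha/2}$, by scaling. It is preserved if any L\'evy operator is added to $\mL$. Further examples are listed in \cite{JR}. The conditions on $G$ hold for $G(\cdot,m)=G_0+\phi*g(\cdot,\phi*m)$, if $G_0\in C_b^\infty$, $\phi\in C_c^\infty$ is even, and $g(x,r)$ is nondecreasing in $r$ and smooth as in (H).

Suppose that $D^2_{pp}H\geq0$, $\partial_rH\leq0$, and that for every $R$ there is $\vartheta\in(0,1)$ with
\begin{equation}\label{eq:disc}
r\,(\partial_rD_pH\cdot\xi)^2\leq4\vartheta^2(-\partial_rH)\,D^2_{pp}H\,\xi\cdot\xi,\qquad |p|\leq R,\ 0\leq r\leq R.
\end{equation}
Then the left-hand side of \eqref{eq:M} is at least $(1-\vartheta)(-\partial_rH\eta^2+rD^2_{pp}H\xi\cdot\xi)$. We also have $|D^2_{pp}H\xi|^2\leq C_RD^2_{pp}H\xi\cdot\xi$ and, by \eqref{eq:disc}, $r|\partial_rD_pH|^2\leq-C_R\partial_rH$. So \eqref{eq:M} holds. In the next examples $f$ is nondecreasing in $r$, and $f$ and $H_0$ are smooth as in (H).

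\begin{example}[Separable Hamiltonians]
If $H=H_0(x,p)-f(x,r)$ with $H_0$ convex in $p$, then \eqref{eq:disc} is trivial. Globally Lipschitz $H_0$, as in \cite{Car}, fall under (B1). If $H_0=(1+|p|^2)^{q/2}$ and $f$ is bounded, then (B3) holds whenever $q(2-\alpha)<1$. This allows every $q>1$ if $\alpha=2$, and $q=2$ if $\alpha>\frac32$.
\end{example}

\begin{example}[Congestion]
Let $\gamma\in[0,2]$ and $H=|p|^2(1+r)^{-\gamma}-f(x,r)$. Then
\[
-\partial_rH\geq\gamma|p|^2(1+r)^{-\gamma-1},\qquad D^2_{pp}H=2(1+r)^{-\gamma}I,\qquad \partial_rD_pH=-2\gamma(1+r)^{-\gamma-1}p.
\]
Thus \eqref{eq:disc} holds if $\gamma r\leq2\vartheta^2(1+r)$, and we can take $\vartheta^2=R/(1+R)$. Condition (B2) holds if $\alpha=2$ and $f\leq C(1+r^\beta)$ with $\beta$ as in \eqref{eq:beta}.

A variant with bounded speed is $H=\varrho-\varphi-f(x,r)$, where $\varphi=(1+r)^\gamma$ and $\varrho=(\varphi^2+|p|^2)^{1/2}$. Here $-\partial_rH\geq\varphi'|p|^2/(2\varrho^2)$, $D^2_{pp}H\geq\varphi^2\varrho^{-3}I$, and $\partial_rD_pH=-\varphi\varphi'\varrho^{-3}p$. So \eqref{eq:disc} follows from $r\varphi'\leq2\vartheta^2\varphi$, with the same $\vartheta$. This Hamiltonian satisfies (B1), for every $\alpha$ and every $f$.
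\end{example}

\section{Estimates for single equations}\label{sec:single}
\subsection{Duhamel's formula with common noise}
We define all random fields for every path of the noise, so that no null sets appear. Let $\Omega_t$ be the set of c\`adl\`ag paths $\omega\colon[t,T]\to\mR^d$ with $\omega_t=0$, with the $\sigma$-field generated by the evaluations. If $\mL^0=0$, we take $\Omega_t=\{0\}$ instead. Let $\mathbb P_t$ be the law of $(Z_{s-t})_{s\in[t,T]}$.

Fix $t_0$. For $t\geq t_0$, $\omega\in\Omega_{t_0}$, and $\omega'\in\Omega_t$, let $\omega\oplus_t\omega'$ equal $\omega$ on $[t_0,t]$ and $\omega_t+\omega'$ on $[t,T]$. We put
\[
\mE_t\xi(\omega)=\int\xi(\omega\oplus_t\omega')\,\mathbb P_t(d\omega'),\qquad\mE=\mE_{t_0}.
\]
Since $Z$ has independent stationary increments, $\mE_t\mE_s=\mE_t$ for $t\leq s$, at every $\omega$.

A function $\phi_t(\omega,x)$ is \emph{adapted} if it is jointly measurable and depends on $\omega$ only through $\omega|_{[t_0,t]}$. For $Y\in\{C_b,C^1_b,E\}$, let $\mB(Y)$ be the Banach space of adapted functions with $\sup_{t,\omega}\|\phi_t(\omega)\|_Y<\infty$. Let $\mB_T(Y)$ be the analogous space of functions of $(\omega,x)$. A norm of a process written without a time index includes the supremum over $t$ and $\omega$. Our basic space is
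\[
\cX=\mB(C^1_b)\times\mB(E).
\]
For $(\mu,g,h,j)\in E\times\mB_T(C_b^1)\times\mB(C_b)\times\mB(E)^d$ we define $(v,\rho)=\cI(\mu,g,h,j)$ by
\begin{align}
v_t&=\mE_t\Big[P_{T-t}g+\int_t^TP_{s-t}h_s\,ds\Big],\label{eq:back}\\
\rho_t&=P^*_{t-t_0}\mu+\int_{t_0}^t\Div P^*_{t-s}j_s\,ds.\label{eq:forw}
\end{align}
These are the mild forms of $-dv=(\mL v+h)\,dt-dM$, where $M$ is a martingale, and of $\partial_t\rho=\mL^*\rho+\Div j$. By \eqref{eq:heat1} and $\alpha>1$, the operator $\cI$ is linear and bounded into $\cX$. The map $t\mapsto\rho_t$ is continuous in $E$, and $\int\rho_t=\int\mu$. By the semigroup and tower properties, both formulas can be restarted at an intermediate time $t'$: we may replace $(T,g)$ by $(t',v_{t'})$, and $(t_0,\mu)$ by $(t',\rho_{t'})$.

\begin{lemma}\label{lem:dual}
Let $v$ be given by \eqref{eq:back}, and let $\rho$ satisfy \eqref{eq:forw} started at time $t$. Then for $s\in[t,T]$,
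\[
\langle v_t,\rho_t\rangle=\mE_t\Big[\langle v_s,\rho_s\rangle+\int_t^s\big(\langle h_\sigma,\rho_\sigma\rangle+\langle Dv_\sigma,j_\sigma\rangle\big)\,d\sigma\Big].
\]
\end{lemma}
\begin{proof}
Let $\Xi_\sigma=P_{s-\sigma}v_s+\int_\sigma^sP_{\sigma'-\sigma}h_{\sigma'}\,d\sigma'$. We insert the formula for $\rho$ and use Fubini's theorem, which is allowed by \eqref{eq:heat1}. For each path this gives
\[
\langle v_s,\rho_s\rangle+\int_t^s\langle h_\sigma,\rho_\sigma\rangle\,d\sigma=\langle\Xi_t,\rho_t\rangle-\int_t^s\langle D\Xi_\sigma,j_\sigma\rangle\,d\sigma.
\]
Now apply $\mE_t$, and use that $\mE_\sigma\Xi_\sigma=v_\sigma$ and that $\rho$ and $j$ are adapted.
\end{proof}

\subsection{Fokker--Planck equations}
The next lemma is a variant of the $L^1$ theory in \cite[Section~3]{JR}.

\begin{lemma}\label{lem:FP}
Let $b\in\mB(C_b)^d$, $\nu\in\cD$, and $t\in[t_0,T]$. There is a unique bounded adapted $E$-valued solution of
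\begin{equation}\label{eq:FP}
\rho_s=P^*_{s-t}\nu+\int_t^s\Div P^*_{s-\sigma}(b_\sigma\rho_\sigma)\,d\sigma,\qquad s\in[t,T].
\end{equation}
It takes values in $\cD$, and for $0<\theta<\alpha-1$ and $a\in\mR^d$,
\begin{gather}
\|\rho\|_\infty\leq C\big(\|\nu\|_\infty+(1+\|b\|_\infty)^{d/(\alpha-1)}\big),\label{eq:FPsup}\\
\int_t^T\|\tau_a\rho_s-\rho_s\|_1\,ds\leq C(\theta)|a|^\theta\Big(1+\int_t^T\|b_s\rho_s\|_1\,ds\Big).\label{eq:FPtrans}
\end{gather}
\end{lemma}
\begin{proof}
The right-hand side of \eqref{eq:FP} is a contraction for the norm $\sup e^{-Ns}\|\rho_s\|_E$ if $N$ is large. This gives existence and uniqueness.

To see that $\rho\geq0$, fix $\omega$ and assume first that $b$ is Lipschitz in $x$. Let $dX_s=-b_s(X_s)\,ds+dL_s$ with $X_t\sim\nu$. It\^o's formula for $P_{s-\sigma}\phi(X_\sigma)$, $\phi\in C_c^\infty$, shows that the law of $X_s$ satisfies \eqref{eq:FP}. By Gr\"onwall's inequality in the total variation norm, this law is $\rho_s$. In general, let $b^\eps$ be the mollification of $b$ in $x$, and let $\rho^\eps$ be the corresponding solution. Then
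\[
\sup_s\|\rho^\eps_s-\rho_s\|_1\leq C\sup_s\int_t^s(s-\sigma)^{-1/\alpha}\|(b^\eps_\sigma-b_\sigma)\rho_\sigma\|_1\,d\sigma,
\]
which tends to zero by H\"older's inequality and dominated convergence. Hence $\rho_s\in\cD$.

For $\eps\in(0,T]$ we restart \eqref{eq:FP} at time $t\vee(s-\eps)$. By \eqref{eq:heat1},
\[
\|\rho_s\|_\infty\leq\|\nu\|_\infty+C\eps^{-d/\alpha}+C\eps^{1-1/\alpha}\|b\|_\infty\|\rho\|_\infty.
\]
We obtain \eqref{eq:FPsup} by taking $\eps^{1-1/\alpha}$ to be a small multiple of $(1+\|b\|_\infty)^{-1}$. Finally, \eqref{eq:FPtrans} follows by applying the first bound in \eqref{eq:heat2} to \eqref{eq:FP} and integrating in $s$, because $1+\theta<\alpha$.
\end{proof}

\subsection{Gradient bounds for backward equations}
Let $v$ be given by \eqref{eq:back}. If we restart at time $T\wedge(t+\eps)$ and use Lemma~\ref{lem:heat}, we find that
\begin{equation}\label{eq:interp}
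\|Dv\|_\infty\leq\sup_\omega\|Dg\|_\infty+C\eps^{-(1-\theta)/\alpha}[v]_\theta+C\eps^{1-1/\alpha}\|h\|_\infty,\qquad\eps\in(0,T].
\end{equation}
For the Laplacian and without common noise, bounds of the following type are classical \cite{LSU}. Here $v$ may jump in time, and we use a different argument.

\begin{lemma}\label{lem:natural}
Assume that $\alpha=2$ and let $v$ be given by \eqref{eq:back}. Suppose that for some constants $\Lambda,F\geq1$,
\[
\|v\|_\infty\leq\Lambda,\qquad\sup_\omega\|g\|_{C^1_b}\leq\Lambda,\qquad|h|\leq\Lambda(F+|Dv|^2).
\]
Then $\|Dv\|_\infty\leq C\sqrt F$, where $C$ depends only on $\Lambda$, $T$, $d$, and $\mL$.
\end{lemma}
\begin{proof}
Let $\ell(x)=1\wedge\sqrt F|x|$. We will choose $N\geq2$ and then $\theta\in(0,\frac12]$, and we will bound the finite number
\[
S=\sup_{t,\,\omega,\,x\neq y}\frac{|v_t(x)-v_t(y)|}{\ell(x-y)^\theta}.
\]
Fix $t$, $\omega$, $x$, and $y$ such that $\delta=|x-y|$ satisfies $0<\sqrt F\delta\leq1/N$.

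\smallskip\noindent 1) \emph{Two adjoint densities.} Take a density in $\cD$ supported in $B(0,\delta)$, and let $\nu^-$ and $\nu^+$ be its translates to $x$ and $y$. Let $\rho^\pm$ solve \eqref{eq:FP} with initial values $\nu^\pm$ and drifts $b^\pm=\pm2\Lambda Dv$. By Lemma~\ref{lem:dual}, for $0\leq s\leq T-t$,
\begin{equation}\label{eq:pm}
\pm\big(\langle v_t,\nu^\pm\rangle-\mE_t\langle v_{t+s},\rho^\pm_{t+s}\rangle\big)\geq\Lambda\,\mE_t\int_t^{t+s}\langle|Dv_\sigma|^2,\rho^\pm_\sigma\rangle\,d\sigma-\Lambda Fs.
\end{equation}
Put $\chi_s=\rho^-_{t+s}-\rho^+_{t+s}$. This function has integral zero, so adding the two inequalities gives
\begin{equation}\label{eq:osc}
\langle v_t,\nu^--\nu^+\rangle\leq\mE_t\big\langle|v_{t+s}-v_{t+s}(x)|,|\chi_s|\big\rangle+2\Lambda Fs.
\end{equation}
Let $k(s)=\sum_\pm\mE_t\|b^\pm_{t+s}\rho^\pm_{t+s}\|_1$ for $s\leq T-t$, and $k(s)=0$ otherwise. By \eqref{eq:pm} and the Cauchy--Schwarz inequality, $\|k\|_{L^2(0,\infty)}\leq C$.

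Dynkin's formula for $|x|^2/(1+|x|^2)$ gives $\mathbf E(1\wedge|L_s|)\leq C\sqrt s$. We test \eqref{eq:FP} with the $\sqrt F$-Lipschitz function $\ell(\cdot-x)$, and get
\begin{equation}\label{eq:moment}
\mE_t\langle\ell(\cdot-x),|\chi_s|\rangle\leq C\sqrt F\Big(\delta+\sqrt s+\int_0^sk\Big)\leq C_1N\sqrt F\delta\qquad\text{if }s\leq N^2\delta^2.
\end{equation}
Here $C_1$ does not depend on $N$.

\smallskip\noindent 2) \emph{A time at which the densities are close.} Suppose that $N^2\delta^2\leq T-t$. By \eqref{eq:FP} and Lemma~\ref{lem:heat},
\[
\mE_t\|\chi_s\|_1\leq C\delta s^{-1/2}+CJ(s),\qquad J(s)=\int_0^s\frac{k(\sigma)}{\sqrt{s-\sigma}}\,d\sigma=\sqrt s\int_0^1\frac{k(s\sigma)}{\sqrt{1-\sigma}}\,d\sigma.
\]
Minkowski's inequality yields
\[
\Big(\int_0^\infty J(s)^2\,\frac{ds}s\Big)^{1/2}\leq\|k\|_{L^2}\int_0^1\frac{d\sigma}{\sqrt{\sigma(1-\sigma)}}\leq C.
\]
Hence there is $s\in[N\delta^2,N^2\delta^2]$ with $\mE_t\|\chi_s\|_1\leq C(\log N)^{-1/2}$. We fix $N$ so that this bound is at most $\frac1{16}$. Then we fix $\theta\leq\frac12$ so that $(C_1N)^\theta\leq2$. For this $s$, H\"older's inequality and \eqref{eq:moment} give
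\[
\mE_t\langle\ell(\cdot-x)^\theta,|\chi_s|\rangle\leq16^{\theta-1}(C_1N\sqrt F\delta)^\theta\leq\tfrac12(\sqrt F\delta)^\theta.
\]
Since $Fs\leq(N\sqrt F\delta)^2\leq N\sqrt F\delta$, we deduce from \eqref{eq:osc} that
\begin{equation}\label{eq:half}
\langle v_t,\nu^--\nu^+\rangle\leq\tfrac12S(\sqrt F\delta)^\theta+CN\sqrt F\delta.
\end{equation}
If $N^2\delta^2>T-t$, we take $s=T-t$ in \eqref{eq:osc}. Then \eqref{eq:half} follows from \eqref{eq:moment} and $|g-g(x)|\leq C\ell(\cdot-x)$.

\smallskip\noindent 3) \emph{Conclusion.} We let $\nu^-$ and $\nu^+$ concentrate at $x$ and $y$, and obtain $v_t(x)-v_t(y)\leq(\frac12S+CN)\ell(x-y)^\theta$. This inequality also holds when $\sqrt F|x-y|>1/N$, because $|v|\leq\Lambda$. Therefore $S\leq C$, and $[v]_\theta\leq CF^{\theta/2}$.

Let $\Pi=\sqrt F+\|Dv\|_\infty$, so that $\|h\|_\infty\leq\Lambda\Pi^2$. In \eqref{eq:interp} we take $\eps$ to be a small multiple of $\Pi^{-2}$. The result is $\Pi\leq C\sqrt F+C\Pi^{1-\theta}F^{\theta/2}+\frac12\Pi$, and thus $\Pi\leq C\sqrt F$.
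\end{proof}

\section{Well-posedness of the MFG system with common noise}\label{sec:mfg}
From now on (H), (G), and (M) are in force. We write the system in the frame which moves with the common noise. Thus $u_t$ and $m_t$ are the value function and the conditional density, evaluated at $x+z+\omega_t$, where $z\in\mR^d$ is the initial position of the frame. For $\bu=(u,m)\in\cX$ let
\[
\cN_\lambda(z,\bu)=\big(\hG(z+\omega_T,m_T),\ -\lambda H,\ \lambda\,mD_pH\big),
\]
where $H$ and $D_pH$ are evaluated at $(x+z+\omega_t,Du_t(x),m_t(x))$. By (H), (G), and Taylor's formula, $\cN$ is a smooth map from $\mR\times\mR^d\times\cX$ to $\mB_T(C^1_b)\times\mB(C_b)\times\mB(E)^d$. Each of its derivatives is bounded when $\lambda$ and $\bu$ are bounded.

\begin{definition}\label{def:MFG}
Let $t_0\in[0,T]$, $z\in\mR^d$, and $\mu\in\cD$. A pair $\bu\in\cX$ \emph{solves} $S_\lambda(t_0,z,\mu)$ if $\bu=\cI(\mu,\cN_\lambda(z,\bu))$.
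\end{definition}
If $\mL^0=0$, then $S_1(t_0,0,\mu)$ is the mild form of \eqref{eq:MFG}. By Lemma~\ref{lem:FP} with $b=\lambda D_pH$, every solution has $m_t\in\cD$.

\subsection{A priori bounds}
\begin{proposition}\label{prop:apriori}
Each of the conditions \textup{(B1)--(B4)} implies \textup{(B)}. The bound on $\|u\|_{C^1_b}$ does not depend on $R$ if $H(x,0,r)$ is bounded for $r\geq0$ and either \textup{(B1)} holds, or one of \textup{(B2)}, \textup{(B3)} holds with $\beta=0$.
\end{proposition}
\begin{proof}
Let $(u,m)$ solve $S_\lambda(t_0,z,\mu)$ with $\mu\in\cD_R$. By (G), $\|u_T\|_{C^1_b}\leq C$. The second assertion can be read off from steps 1)--4).

\smallskip\noindent 1) \emph{Condition \textup{(B1)}.} By \eqref{eq:FPsup} we have $m\leq C_R$. Moreover, $|H|\leq|H(\cdot,0,m)|+C|Du|$. For fixed $(t,\omega)$ we apply \eqref{eq:back}, \eqref{eq:heat1}, and Gr\"onwall's inequality to $s\mapsto\mE_t\|u_s\|_{C^1_b}$. This gives $\|u\|_{C^1_b}\leq C(1+\|H(\cdot,0,m)\|_\infty)\leq C_R$.

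\smallskip\noindent 2) \emph{Bounds for $u$.} Let $\rho$ solve \eqref{eq:FP} with $b=\lambda\int_0^1D_pH(\cdot,\vartheta Du,m)\,d\vartheta$ and any $\nu\in\cD$. By Lemma~\ref{lem:dual},
\[
\langle u_t,\nu\rangle=\mE_t\Big[\langle u_T,\rho_T\rangle-\lambda\int_t^T\langle H(\cdot,0,m_s),\rho_s\rangle\,ds\Big].
\]
By (M), $H(x,0,r)\leq H(x,0,0)\leq C$. Therefore $u\geq-C$. If \eqref{eq:beta} holds, then $P_s(m_\sigma^\beta)\leq(P_sm_\sigma)^\beta\leq Cs^{-d\beta/\alpha}$ by Jensen's inequality and \eqref{eq:heat1}. This is integrable in $s$, so \eqref{eq:back} gives $u\leq C$. In the next two steps we put $F=1+\|m\|_\infty^\beta$.

\smallskip\noindent 3) \emph{Condition \textup{(B2)}.} We have $|H|\leq C(F+|Du|^2)$ along the solution. Lemma~\ref{lem:natural} gives $\|Du\|_\infty\leq C\sqrt F$. Then \eqref{eq:FPsup} gives $\|m\|_\infty\leq C_RF^{d/2}$, hence $F\leq C_RF^{d\beta/2}$. Since $d\beta<2$, we get $F\leq C_R$, and (B) follows.

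\smallskip\noindent 4) \emph{Condition \textup{(B3)}.} Write $\bar f_t=f(\cdot+z+\omega_t,m_t)$, so that $-C\leq\bar f\leq CF$. Let $\rho$ solve \eqref{eq:FP} with $b=\lambda DH_0(Du)$ and any $\nu\in\cD$. Lemma~\ref{lem:dual} and step 2) show that
\[
\lambda\,\mE_t\int_t^T\big\langle Du\cdot DH_0(Du)-H_0(Du)+\bar f,\rho\big\rangle\,ds\leq C.
\]
It follows that $\lambda\mE_t\int_t^T\langle|Du|^q,\rho\rangle\,ds\leq C$, and hence $\mE_t\int_t^T\|b\rho\|_1\,ds\leq C$.

The function $v=\tau_au-u$ has the form \eqref{eq:back}. By the convexity of $H_0$, its source satisfies $h\leq-b\cdot Dv+\lambda(\tau_a\bar f-\bar f)$. For $0<\theta<\alpha-1$, Lemma~\ref{lem:dual} and \eqref{eq:FPtrans} give
\[
\langle v_t,\nu\rangle\leq C|a|^\theta+CF\,\mE_t\int_t^T\|\tau_{-a}\rho_s-\rho_s\|_1\,ds\leq CF|a|^\theta.
\]
So $[u]_\theta\leq CF$. Let $\Pi=1+\|Du\|_\infty$. By \eqref{eq:FPsup}, $F\leq C_R\Pi^{(q-1)d\beta/(\alpha-1)}$. This exponent is less than one, so $|H|\leq C_R\Pi^q$. In \eqref{eq:interp} we take $\eps^{1-1/\alpha}$ to be a small multiple of $\Pi^{1-q}$, and get
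\[
\Pi\leq C_R\,\Pi^{(q-1)(1-\theta+d\beta)/(\alpha-1)}.
\]
The exponent is less than one if $\theta$ is close to $\alpha-1$. Thus $\Pi\leq C_R$, and $m\leq C_R$ by \eqref{eq:FPsup}.

\smallskip\noindent 5) \emph{Condition \textup{(B4)}.} As in \cite{CLLP}, we use the Hopf--Cole variables $\phi=e^{-\lambda u}$ and $\psi=m/\phi$. Let $f=f_0+f_1$. Since $\partial_tu+\Delta u$ is bounded, $\partial_tu$ and $D^2u$ are in $L^2_{\rm loc}$. So we may use the chain rule for $\phi$, and test the equation for $m$ with $\zeta/\phi$, $\zeta\in C_c^\infty$. In the sense of distributions this gives
\[
\partial_t\phi+\Delta\phi=\lambda^2f\phi,\qquad\partial_t\psi-\Delta\psi=-\lambda^2f\psi.
\]
The functions $\Phi(t)=\inf_x\phi_t$ and $\Psi(t)=\sup_x\psi_t$ are positive and continuous. Let $C_0=\|f_1\|_\infty$. Since $\Phi\psi\leq m\leq\Psi\phi$ and $f_0$ is nondecreasing,
\[
\partial_t\phi+\Delta\phi\leq\big(C_0+\lambda^2f_0(\Psi\phi)\big)\phi,\qquad\partial_t\psi-\Delta\psi\leq\big(C_0-\lambda^2f_0(\Phi\psi)\big)\psi.
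\]
We compare the bounded functions $\phi$ and $\psi$ with the solutions of the corresponding ordinary differential equations, run backward from $\Phi(t)$ and forward from $\Psi(t)$. For the upper left and upper right Dini derivatives we obtain
\[
D^-\log\Phi\leq C_0+\lambda^2f_0(\Phi\Psi),\qquad D^+\log\Psi\leq C_0-\lambda^2f_0(\Phi\Psi).
\]
By continuity both inequalities can be integrated. Their sum gives $\Phi\Psi\leq e^{2C_0T}\Phi(t_0)\Psi(t_0)\leq e^{2C_0T}R$. The first inequality and the bound on $u_T$ then give $1/\Phi\leq C_R$. By step 2), $\phi\leq C$, and so $m\leq C\Psi\leq C_R$. Now $H\geq-C_R$ along the solution, and steps 2) and 3) with $\beta=0$ bound $u$ and $Du$.
\end{proof}

\subsection{A forward-backward linear system}
In the next theorem, $g$, $e$, and $w$ are the terms which couple the two equations, and $g^0$, $h^0$, and $j^0$ are given sources.

\begin{theorem}\label{th:linsyst}
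Let $\Lambda\geq1$ and $b\in\mB(C_b)^d$ with $\|b\|_\infty\leq\Lambda$. Suppose that $(v,\rho)\in\cX$ satisfies
\[
(v,\rho)=\cI\big(0,\ g+g^0,\ -b\cdot Dv+e+h^0,\ b\rho+w+j^0\big),
\]
where $(g,e,w)$ and $(g^0,h^0,j^0)$ belong to $\mB_T(C^1_b)\times\mB(C_b)\times\mB(E)^d$. Assume that for all $t$ and $\omega$,
\begin{gather}
\|g\|_{C^1_b}\leq\Lambda\|\rho_T\|_E,\qquad\|e_t\|_\infty\leq\Lambda\|\rho_t\|_E,\qquad\|w_t\|_E\leq\Lambda\big(\|\rho_t\|_E+\|v_t\|_{C^1_b}\big),\label{eq:size}\\
\langle g,\rho_T\rangle\geq0,\qquad\|w_t\|_1^2\leq\Lambda\big(\langle e_t,\rho_t\rangle+\langle Dv_t,w_t\rangle\big).\label{eq:sign}
\end{gather}
Then $\|(v,\rho)\|_\cX\leq CM$, where $M$ is the norm of $(g^0,h^0,j^0)$ and $C=C(\Lambda,T,d,\alpha,\mathcal K)$.
\end{theorem}
\begin{proof}
Fix $(t,\omega)$ and consider the finite quantities
\[
A=\|\rho_t\|_E+M,\qquad X=M+\sup_{s\in[t,T]}\mE_t\|\rho_s\|_E,\qquad W=\mE_t\int_t^T\|w_s\|_1\,ds.
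\]

\noindent 1) \emph{The backward equation.} By \eqref{eq:back}, \eqref{eq:heat1}, and \eqref{eq:size}, for $s\geq t$,
\[
\mE_t\|v_s\|_{C^1_b}\leq CX+C\int_s^T(\sigma-s)^{-1/\alpha}\,\mE_t\|v_\sigma\|_{C^1_b}\,d\sigma.
\]
Gr\"onwall's inequality and \eqref{eq:size} give
\begin{equation}\label{eq:vX}
\sup_{s\in[t,T]}\mE_t\big(\|v_s\|_{C^1_b}+\|w_s\|_E\big)\leq CX.
\end{equation}
In particular $\|v_t\|_{C^1_b}\leq CX$, because $v$ is adapted.

\smallskip\noindent 2) \emph{Monotonicity.} We apply Lemma~\ref{lem:dual} on $[t,T]$. The terms with $b$ cancel, and we are left with
\[
\mE_t\Big[\langle g,\rho_T\rangle+\int_t^T\big(\langle e,\rho\rangle+\langle Dv,w\rangle\big)ds\Big]=\langle v_t,\rho_t\rangle-\mE_t\Big[\langle g^0,\rho_T\rangle+\int_t^T\big(\langle h^0,\rho\rangle+\langle Dv,j^0\rangle\big)ds\Big].
\]
By \eqref{eq:vX} the right-hand side is at most $CAX$. So \eqref{eq:sign} and the Cauchy--Schwarz inequality give $W^2\leq CAX$.

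\smallskip\noindent 3) \emph{From $L^1$ to $E$.} Let $\eps\in(0,T]$. By \eqref{eq:heat1},
\[
\|\Div P^*_{s-\sigma}w_\sigma\|_E\leq
\begin{cases}
C(s-\sigma)^{-1/\alpha}\|w_\sigma\|_E&\text{if }s-\sigma\leq\eps,\\
C\eps^{-(d+1)/\alpha}\|w_\sigma\|_1&\text{if }s-\sigma>\eps.
\end{cases}
\]
We restart \eqref{eq:forw} at time $t$, and use \eqref{eq:vX} in the first case. For $s\geq t$ this gives
\[
\mE_t\|\rho_s\|_E\leq C\big(A+\eps^{1-1/\alpha}X+\eps^{-(d+1)/\alpha}W\big)+C\int_t^s(s-\sigma)^{-1/\alpha}\,\mE_t\|\rho_\sigma\|_E\,d\sigma.
\]
By Gr\"onwall's inequality and step 2),
\[
X\leq C\big(A+\eps^{1-1/\alpha}X+\eps^{-(d+1)/\alpha}\sqrt{AX}\big),
\]
where $C$ does not depend on $\eps$. We fix a small $\eps$ and use Young's inequality to get $X\leq CA$.

\smallskip\noindent 4) \emph{The pathwise bound.} By steps 1) and 3), $\|v_t\|_{C^1_b}\leq C(\|\rho_t\|_E+M)$ for every $t$ and $\omega$. By \eqref{eq:size}, the same bound holds for $\|w_t\|_E$. Along each path, \eqref{eq:forw} now gives
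\[
\|\rho_t\|_E\leq CM+C\int_{t_0}^t(t-s)^{-1/\alpha}\|\rho_s\|_E\,ds,
\]
and Gr\"onwall's inequality completes the proof.
\end{proof}

We apply this to the linearization of $\cN_\lambda$. Let $\lambda\in[0,1]$, and let $\bu^0,\bu^1\in\cX$ have norms at most $R$ and second components with values in $\cD$. Put $\bu^\vartheta=(u^\vartheta,m^\vartheta)=(1-\vartheta)\bu^0+\vartheta\bu^1$ and
\begin{equation}\label{eq:A}
\cA=\int_0^1D_\bu\cN_\lambda(z,\bu^\vartheta)\,d\vartheta,\qquad\cT\mathbf v=\cI(0,\cA\mathbf v).
\end{equation}
Then $\cA(v,\rho)=(g,-b\cdot Dv+e,b\rho+w)$, where, with the derivatives of $H$ evaluated along $\bu^\vartheta$,
\begin{equation}\label{eq:gbew}
\begin{aligned}
g&=\int_0^1\partial_m\hG(z+\omega_T,m_T^\vartheta)[\rho_T]\,d\vartheta,& b&=\lambda\int_0^1D_pH\,d\vartheta,\\
e&=-\lambda\int_0^1\partial_rH\,\rho\,d\vartheta,& w&=\lambda\int_0^1m^\vartheta\big(D^2_{pp}H\,Dv+\partial_rD_pH\,\rho\big)\,d\vartheta.
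\end{aligned}
\end{equation}

\begin{corollary}\label{cor:inv}
If $(v,\rho)\in\cX$ and $\rho_T\in E_0$, then the terms \eqref{eq:gbew} satisfy \eqref{eq:size} and \eqref{eq:sign} with $\Lambda=C_R$. The operator $I-\cT$ is invertible on $\cX$, and $\|(I-\cT)^{-1}\|\leq C_R$.
\end{corollary}
\begin{proof}
The bound on $b$ and \eqref{eq:size} follow from (H) and (G). Since $m_t^\vartheta\,dx\,d\vartheta$ is a probability measure, the Cauchy--Schwarz inequality and \eqref{eq:M} give
\[
\|w_t\|_1^2\leq\lambda^2\int_0^1\!\!\int m_t^\vartheta\big|D^2_{pp}H\,Dv_t+\partial_rD_pH\,\rho_t\big|^2dx\,d\vartheta\leq\frac\lambda\kappa\big(\langle e_t,\rho_t\rangle+\langle Dv_t,w_t\rangle\big).
\]
Next let $m\in\cD$ and $0\neq\eta\in E_0$, and put $m_\eps=(1-\eps)m+\eps|\eta|/\|\eta\|_1$. Then $m_\eps+s\eta\in\cD$ for small $s$, so the monotonicity of $G$ gives $\langle\partial_m\hG(z,m_\eps)[\eta],\eta\rangle\geq0$ for every $z$. Letting $\eps\to0$, we get the same at $m$. Hence $\langle g,\rho_T\rangle\geq0$.

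Conditions \eqref{eq:size} and \eqref{eq:sign} persist if $(g,b,e,w)$ is multiplied by $c\in[0,1]$. Let $\mathbf v\in\cX$ and $\mathbf y=\mathbf v-c\cT\mathbf v$. The pair $(v,\rho)=c\cT\mathbf v$ has $\int\rho_T=0$, and it satisfies $(v,\rho)=\cI(0,c\cA(v,\rho)+c\cA\mathbf y)$. By Theorem~\ref{th:linsyst}, $\|(v,\rho)\|_\cX\leq C_R\|\mathbf y\|_\cX$. Thus
\[
\|\mathbf v\|_\cX\leq C_R\|(I-c\cT)\mathbf v\|_\cX\qquad\text{for all }c\in[0,1].
\]
The method of continuity \cite[Theorem~5.2]{GT} now shows that $I-\cT$ is onto, since $I$ is.
\end{proof}

\subsection{Existence, uniqueness, and smooth dependence}
\begin{theorem}\label{th:MFG}
Assume \textup{(K), (H), (G), (M)}, and \textup{(B)}. For all $t_0\in[0,T]$, $z\in\mR^d$, and $\mu\in\cD$, the system $S_1(t_0,z,\mu)$ has a unique solution $\bu$. The map $(z,\mu)\mapsto\bu\in\cX$ is of class $C^\infty$. This map and each of its derivatives are bounded on $\mR^d\times\cD_R$, uniformly in $t_0$.
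\end{theorem}
\begin{proof}
Let $\bu^0$ and $\bu^1$ solve $S_{\lambda_0}(t_0,z,\mu)$ and $S_{\lambda_1}(t_0,z,\mu)$, where $\lambda_0,\lambda_1\in[0,1]$ and $\mu\in\cD_R$. Define $\cT$ by \eqref{eq:A} with $\lambda=\lambda_0$. Then
\[
(I-\cT)(\bu^1-\bu^0)=\cI\big(0,\cN_{\lambda_1}(z,\bu^1)-\cN_{\lambda_0}(z,\bu^1)\big).
\]
By (B) and Corollary~\ref{cor:inv}, $\|\bu^1-\bu^0\|_\cX\leq C_R|\lambda_1-\lambda_0|$. This proves uniqueness. It also shows that the set of $\lambda\in[0,1]$ for which a solution exists is closed. The set contains $0$, since for $\lambda=0$ we have $m_t=P^*_{t-t_0}\mu$ and $u$ is then explicit.

Consider the smooth map $\mathcal F(\lambda,z,\mu,\bu)=\bu-\cI(\mu,\cN_\lambda(z,\bu))$ on $\mR\times\mR^d\times E\times\cX$. At a solution, $D_\bu\mathcal F$ is the operator $I-\cT$ for $\bu^0=\bu^1=\bu$, and it is invertible by Corollary~\ref{cor:inv}. By the implicit function theorem our set of $\lambda$ is open in $[0,1]$. Hence it contains $1$.

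The same theorem gives a smooth branch of zeros of $\mathcal F(1,\cdot)$ over a neighborhood of $(z,\mu)$ in $\mR^d\times E$. By uniqueness, it agrees with the solution map on $\mR^d\times\cD$. If we differentiate the identity $\mathcal F=0$ $k$ times, we express $(I-\cT)D^k\bu$ through derivatives of $\mathcal F$ and lower order derivatives of $\bu$. The bounds follow by induction from (B) and Corollary~\ref{cor:inv}.
\end{proof}

\section{Further regularity}\label{sec:further}
In the rest of the paper the assumptions of Theorem~\ref{th:MFG} hold.

\begin{definition}\label{def:U}
We let $U(t_0,x,\mu)=u_{t_0}(x)$, where $(u,m)$ solves $S_1(t_0,0,\mu)$. Since $u$ is adapted, this value does not depend on $\omega$.
\end{definition}

\subsection{Regularity in space and time}
\begin{lemma}\label{lem:flow}
Let $(u,m)$ solve $S_1(t_0,z,\mu)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $u_t=\hU(t,z+\omega_t,m_t)$ for all $t$ and $\omega$.
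\item If $\mu\in\cD^k$, then $\sup_{t,\omega}(\|u_t\|_{C_b^{k+1}}+\|m_t\|_{E^k})<\infty$.
\item If $\mu\in\cD^3$, then $t\mapsto m_t$ is continuous in $E^2$, and
\[
m_t=\mu+\int_{t_0}^t\big(\mL^*m_s+\Div(m_sD_pH)\big)\,ds\quad\text{in }E.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:cov} for $G$, the pair $(\tau_au,\tau_am)$ solves $S_1(t_0,z+a,\tau_a\mu)$. Taking $a=-z$ we get $u_{t_0}=\hU(t_0,z,\mu)$. For fixed $(t,\omega)$, the map $\omega'\mapsto(u,m)(\omega\oplus_t\omega')$ solves $S_1(t,z+\omega_t,m_t(\omega))$ on $[t,T]$. This proves (a).

If $\mu\in\cD^k$, then $a\mapsto(z+a,\tau_a\mu)$ is of class $C^k$. By Theorem~\ref{th:MFG}, so is the map $a\mapsto(\tau_au,\tau_am)\in\cX$. Its derivatives at $a=0$ are the spatial derivatives of $(u,m)$, which proves (b).

By (b), the integrand in (c) is bounded in $E$, and the identity follows by testing \eqref{eq:forw} with smooth functions. Thus $t\mapsto m_t$ is Lipschitz in $E$ and bounded in $E^3$. By interpolation it is continuous in $E^2$.
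\end{proof}

\begin{definition}\label{def:regular}
A function $W\colon[0,T]\times\mR^d\times\cD\to\mR$ is \emph{regular} if the following holds. For each $t$, the lift $\hW(t,\cdot,\cdot)\colon\mR^d\times\cD\to C^1_b$ is of class $C^2$. The map $\hW$ and its first and second derivatives in $(z,m)$ are bounded on $[0,T]\times\mR^d\times\cD_R$ for every $R$. For fixed directions they are continuous in $(t,z,m)$, with values in $C^1_b$.
\end{definition}

\begin{proposition}\label{prop:regular}
The function $U$ is regular.
\end{proposition}
\begin{proof}
By Theorem~\ref{th:MFG} and Lemma~\ref{lem:flow}(a), $\hU(t,\cdot,\cdot)$ is smooth, and all its derivatives are bounded on $\mR^d\times\cD_R$ uniformly in $t$. It remains to prove continuity in $t$.

Let $(u,m)$ solve $S_1(t,z,\mu)$ with $\mu\in\cD_R$. We restart \eqref{eq:back} at time $t+\eps$ and use Lemma~\ref{lem:flow}(a):
\begin{equation}\label{eq:DPP}
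\hU(t,z,\mu)=\mE\Big[P_\eps\hU(t+\eps,z+\omega_{t+\eps},m_{t+\eps})-\int_t^{t+\eps}P_{s-t}H(\cdot+z+\omega_s,Du_s,m_s)\,ds\Big].
\end{equation}
Since $\hU$ is bounded and Lipschitz in $(x,z,m)$, it follows from this and \eqref{eq:forw} that
\[
\|\hU(t,z,\mu)-\hU(t+\eps,z,\mu)\|_\infty\leq C_R\Big(\mathbf E\big[1\wedge(|L_\eps|+|Z_\eps|)\big]+\|P^*_\eps\mu-\mu\|_E+\eps^{1-1/\alpha}\Big).
\]
The right-hand side does not depend on $t$, and it tends to zero with $\eps$. By (G) and \eqref{eq:heat2}, $[Du]_\theta\leq C_R$ for a fixed $\theta\in(0,\alpha-1)$. By interpolation, $t\mapsto\hU(t,z,\mu)$ is continuous in $C^1_b$.

A derivative of $\hU$ in a direction $(a,\mu'-\mu)$, $\mu'\in\cD$, is a limit of difference quotients, and the limit is uniform in $t$. So this derivative is continuous in $t$. Such directions span $\mR^d\times E_0$. The same argument, applied to the first derivatives, deals with the second derivatives.
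\end{proof}

The definition of a regular function asks for only one derivative in $x$. Translation invariance provides the rest.

\begin{lemma}\label{lem:regular}
Let $W$ be regular, and let $m\in\cD^1$ with $\|m\|_{E^1}\leq R$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The function $(x,z)\mapsto\hW(t,z,m)(x)$ has norm at most $C_R$ in $C^2_b(\mR^{2d})$. The map $\hW\colon[0,T]\times\mR^d\times\cD^1\to C^2_b$ is continuous.
\item $\|\partial_m\hW(t,z,m)[\Div j]\|_\infty\leq C_R\|j\|_E$ for all $j\in(E^1)^d$.
\item There is a function $\dm W(t,x,m,\cdot)\in L^1+L^\infty$, unique up to a constant, such that $\partial_mW(t,x,m)[\rho]=\int\dm W(t,x,m,y)\rho(y)\,dy$ for all $\rho\in E_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We differentiate \eqref{eq:cov} at $a=0$, and get $\partial_{x_i}\hW=\partial_{z_i}\hW+\partial_m\hW[\partial_im]$. The right-hand side is bounded and continuous with values in $C^1_b$. This controls $D_x^2\hW$, and Definition~\ref{def:regular} controls the other derivatives.

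(b) By \eqref{eq:cov}, $\tau_a\partial_m\hW(t,z,m)[\rho]=\partial_m\hW(t,z+a,\tau_am)[\tau_a\rho]$ for $\rho\in E_0$. If also $\rho\in E^1$, differentiation at $a=0$ gives
\[
\partial_m\hW[\partial_i\rho]=\partial_{x_i}\partial_m\hW[\rho]-\partial_{z_i}\partial_m\hW[\rho]-\partial^2_m\hW[\partial_im,\rho].
\]
The right-hand side is bounded by $C_R\|\rho\|_E$. We use this with $\rho=j_i-m\int j_i$, and note that $\|\partial_m\hW[\partial_im]\|_\infty\leq C_R$.

(c) The functional $\rho\mapsto\partial_mW(t,x,m)[\rho-m\int\rho]$ is bounded on $E$. By the Hahn--Banach and Riesz theorems, it is the sum of a bounded function and a finite measure. By (b), its distributional gradient is a Radon measure, so it belongs to $BV_{\rm loc}\subset L^1_{\rm loc}$. Hence the finite measure has a density.
\end{proof}

\subsection{Monotonicity and extension to singular measures}
Let $\bu^0$ and $\bu^1$ solve $S_1(t_0,0,\mu^0)$ and $S_1(t_0,0,\mu^1)$, and let $(v,\rho)=\bu^1-\bu^0$. In the notation of \eqref{eq:gbew},
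\begin{equation}\label{eq:diff}
(v,\rho)=\cI\big(\mu^1-\mu^0,\ g,\ -b\cdot Dv+e,\ b\rho+w\big).
\end{equation}
By Corollary~\ref{cor:inv} we have \eqref{eq:sign}, and Lemma~\ref{lem:dual} gives
\begin{equation}\label{eq:Umono}
\mE\int_{t_0}^T\|w_s\|_1^2\,ds\leq\Lambda\big\langle U(t_0,\cdot,\mu^1)-U(t_0,\cdot,\mu^0),\mu^1-\mu^0\big\rangle.
\end{equation}
In particular $U(t_0,\cdot,\cdot)$ is monotone.

Let $d_0(\mu,\mu')$ be the supremum of $\int\phi\,d(\mu-\mu')$ over $1$-Lipschitz $\phi$ with $|\phi|\leq1$. It metrizes weak convergence on the space $\mathcal P(\mR^d)$ of probability measures. A local coupling is not continuous for $d_0$, but $U$ may well be.

\begin{theorem}\label{th:ext}
Assume in addition that $H=H_0(x,p)-f(x,r)$, where $f$ and $\partial_rf$ are bounded for $r\geq0$, and that $\|G(\cdot,m)-G(\cdot,m')\|_{C^1_b}\leq Cd_0(m,m')$ on $\cD$. Suppose that \textup{(B1)} holds, or that \textup{(B2)} or \textup{(B3)} holds with $\beta=0$. Then
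\[
\|U(t_0,\cdot,\mu^1)-U(t_0,\cdot,\mu^0)\|_{C^1_b}\leq C\,d_0(\mu^0,\mu^1)^{\frac{\alpha-1}{2(\alpha+d)}},\qquad t_0\in[0,T],\quad\mu^0,\mu^1\in\cD.
\]
Consequently $U(t_0,\cdot,\cdot)$ has a unique continuous extension to $\mR^d\times\mathcal P(\mR^d)$, which satisfies the same estimate.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:apriori}, the norms $\|u^i\|_{C^1_b}$ are bounded independently of $\mu^i$. Since $H$ is separable, the bound on $b$ and the constant $\Lambda$ in \eqref{eq:Umono} are then also independent of $\mu^i$. The term $e$ is a difference of two values of $f$, so $|e|\leq C(1\wedge|\rho|)$. Let $\delta=d_0(\mu^0,\mu^1)\in(0,2]$. By \eqref{eq:Umono}, $\mE\int_{t_0}^T\|w_s\|_1\,ds\leq C\sqrt\delta$.

By duality and \eqref{eq:heat1}, $\|P_s^*(\mu^1-\mu^0)\|_1\leq Cs^{-1/\alpha}\delta$. Hence \eqref{eq:diff} gives
\[
\mE\|\rho_s\|_1\leq C(s-t_0)^{-1/\alpha}\delta+C\int_{t_0}^s(s-\sigma)^{-1/\alpha}\,\mE\big(\|\rho_\sigma\|_1+\|w_\sigma\|_1\big)\,d\sigma.
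\]
We multiply by $e^{-Ns}$, with $N$ large, and integrate in $s$. This yields $\mE\int_{t_0}^T\|\rho_s\|_1\,ds\leq C\sqrt\delta$. Testing the formula for $\rho_T$ with Lipschitz functions, we get $d_0(m^0_T,m^1_T)\leq\delta+\int_{t_0}^T\|b\rho+w\|_1\,ds$. Therefore $\mE\|g\|_{C^1_b}\leq C\sqrt\delta$.

By \eqref{eq:heat1}, the norm $\|P_se_\sigma\|_{C^1_b}$ is at most $Cs^{-1/\alpha}$ for $s\leq\eps$, and at most $C\eps^{-(d+1)/\alpha}\|\rho_\sigma\|_1$ for $s>\eps$. Gr\"onwall's inequality for $s\mapsto\mE\|v_s\|_{C^1_b}$ now gives
\[
\|v_{t_0}\|_{C^1_b}\leq C\big(\sqrt\delta+\eps^{1-1/\alpha}+\eps^{-(d+1)/\alpha}\sqrt\delta\big).
\]
We take $\eps^{(\alpha+d)/\alpha}=\sqrt\delta$. The last assertion holds because $\cD$ is dense in $\mathcal P(\mR^d)$.
\end{proof}

\section{The master equation}\label{sec:master}
By Lemma~\ref{lem:regular}, all the terms of \eqref{eq:master} other than $\partial_tU$ are defined pointwise for a regular function and $m\in\cD^2$.

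\begin{definition}\label{def:classical}
A \emph{classical solution} of \eqref{eq:master} is a regular function $W$ with $W(T,\cdot,\cdot)=G$ such that, for all $x\in\mR^d$ and $m\in\cD^2$, the function $W(\cdot,x,m)$ is differentiable on $(0,T)$ and the equation holds.
\end{definition}

\begin{theorem}\label{th:ME}
Let $T>0$ and let $\mL^0$ be any L\'evy operator. Assume \textup{(K), (H), (G), (M)}, and either \textup{(B)} or one of \textup{(B1)--(B4)}. Then the function $U$ of Definition~\ref{def:U} is the unique classical solution of the master equation \eqref{eq:master}.

Moreover, $U(t,\cdot,\cdot)$ is monotone, and $m\mapsto U(t,\cdot,m)\in C^1_b$ is of class $C^\infty$ on $\cD$, with derivatives bounded on $[0,T]\times\cD_R$. If $m\in\cD^k$, then $U(t,\cdot,m)\in C_b^{k+1}$.
\end{theorem}

\begin{remark}\label{rem:second}
If $\mL^0=\Delta$ and $m\in\cD^2$, then the chain rule gives
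\[
\mathcal CU=\Delta_xU-2\sum_i\partial_{x_i}\partial_mU[\partial_im]+\partial_mU[\Delta m]+\sum_i\partial^2_mU[\partial_im,\partial_im].
\]
These are the common noise terms of \cite{CDLL}, with the derivatives in $y$ moved onto $m$.
\end{remark}

\begin{example}\label{ex:green}
Let $\mL=\Delta$, $H=-r$, and $G=0$. All our assumptions hold, and $U(t,\cdot,m)=\int_0^{T-t}K_{2s}*m\,ds$. Thus $\dm U=\int_0^{T-t}K_{2s}(x-y)\,ds$. For $t<T$ this kernel is not differentiable at $x=y$, and it is unbounded if $d\geq2$. So a local coupling does not in general admit a classical solution in the sense of \cite{CDLL,JR}.
\end{example}

For a regular function $W$ we define
\begin{align*}
\cB_W(t,z,m)&=\mL^*m+\Div\big(mD_pH(\cdot+z,D_x\hW,m)\big),\\
\cM_W(t,z,m)&=(\mL_x+\mL^0_z)\hW+\partial_m\hW[\cB_W]-H(\cdot+z,D_x\hW,m).
\end{align*}
By Lemma~\ref{lem:regular}(a), these maps are continuous from $[0,T]\times\mR^d\times\cD^2$ to $E_0$ and $C_b$ respectively. They are bounded when $\|m\|_{E^2}$ is bounded. The master equation says that
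\begin{equation}\label{eq:lifted}
\partial_t\hW+\cM_W=0
\end{equation}
at $z=0$. Since $\cM_W(t,z,m)=\tau_z\cM_W(t,0,\tau_{-z}m)$, this is equivalent to \eqref{eq:lifted} for all $z$.

The following chain rule is used for both existence and uniqueness.

\begin{lemma}\label{lem:chain}
Let $W$ be a regular function which is either independent of $t$ or a classical solution of \eqref{eq:master}. Let $(u,m)$ solve $S_1(t_0,0,\mu)$ with $\mu\in\cD^3$, and put $Y_s=(s,\omega_s,m_s)$. Then for $t_0\leq t\leq t'\leq T$,
\[
\hW(Y_t)=\mE_t\Big[P_{t'-t}\hW(Y_{t'})-\int_t^{t'}P_{s-t}\Big((\partial_t+\mL_x+\mL_z^0)\hW+\partial_m\hW[\cB_U]\Big)(Y_s)\,ds\Big].
\]
\end{lemma}
\begin{proof}
In both cases $\partial_t\hW$ has the continuity and boundedness properties of $\cM_W$. By Lemma~\ref{lem:flow}, $m_t=\mu+\int_{t_0}^t\cB_U(Y_s)\,ds$. Take a partition of $[t,t']$, and let $\sigma<\sigma'$ be two consecutive points. Then
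\begin{align*}
P_{\sigma'-t}\hW(Y_{\sigma'})-P_{\sigma-t}\hW(Y_\sigma)
&=P_{\sigma'-t}\int_\sigma^{\sigma'}\Big(\partial_m\hW(\sigma',\omega_{\sigma'},m_s)[\cB_U(Y_s)]+\partial_t\hW(s,\omega_{\sigma'},m_\sigma)\Big)\,ds\\
&\quad+P_{\sigma'-t}\hW(\sigma,\omega_{\sigma'},m_\sigma)-P_{\sigma-t}\hW(\sigma,\omega_\sigma,m_\sigma).
\end{align*}
By Lemma~\ref{lem:regular}(a), we may apply Dynkin's formula for the L\'evy process $(L,Z)$ to the function $(x,z)\mapsto\hW(\sigma,z,m_\sigma)(x)$. It shows that $\mE_\sigma$ of the last line equals
\[
\mE_\sigma\int_\sigma^{\sigma'}P_{s-t}(\mL_x+\mL^0_z)\hW(\sigma,\omega_s,m_\sigma)\,ds.
\]
We apply $\mE_t$, sum over the partition, and let the mesh tend to zero. For fixed $s\in[\sigma,\sigma')$ we have $\omega_{\sigma'}\to\omega_s$ by right continuity, and $m_\sigma\to m_s$ in $E^2$ by Lemma~\ref{lem:flow}(c). So the integrands converge at every $x$. They are bounded by Lemma~\ref{lem:flow}(b), and the claim follows by dominated convergence.
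\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ME}]
By Proposition~\ref{prop:apriori} we may assume (B). The second part of the statement is contained in \eqref{eq:Umono}, Theorem~\ref{th:MFG}, and Lemma~\ref{lem:flow}(b). The function $U$ is regular by Proposition~\ref{prop:regular}, and it equals $G$ at time $T$.

\smallskip\noindent 1) \emph{Existence.} Let $\mu\in\cD^3$ and $t<T$, and let $(u,m)$ solve $S_1(t,0,\mu)$. We apply Lemma~\ref{lem:chain} on $[t,t+\eps]$ to the time-independent function $U(t+\eps,\cdot,\cdot)$, and subtract the result from \eqref{eq:DPP}. This gives
\[
\frac{U(t,\cdot,\mu)-U(t+\eps,\cdot,\mu)}\eps=\frac1\eps\,\mE\int_t^{t+\eps}P_{s-t}\Gamma^\eps_s\,ds,
\]
where
\[
\Gamma^\eps_s=(\mL_x+\mL_z^0)\hU(t+\eps,\omega_s,m_s)+\partial_m\hU(t+\eps,\omega_s,m_s)[\cB_U(Y_s)]-H\big(\cdot+\omega_s,D_x\hU(Y_s),m_s\big).
\]
The functions $\Gamma_s^\eps$ are uniformly bounded. For each path, $\omega_s\to0$ and $m_s\to\mu$ in $E^2$ as $s\downarrow t$. Therefore $\sup_{s\in[t,t+\eps]}\|\Gamma^\eps_s-\cM_U(t,0,\mu)\|_\infty\to0$ as $\eps\to0$. By dominated convergence, $U(\cdot,x,\mu)$ has the right derivative $-\cM_U(t,0,\mu)(x)$. Both the function and its right derivative are continuous, so
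\[
U(t,x,\mu)=G(x,\mu)+\int_t^T\cM_U(s,0,\mu)(x)\,ds.
\]
By mollification, $\cD^3$ is dense in $\cD^2$, and the identity extends to $\mu\in\cD^2$ by continuity. Thus $U$ is a classical solution.

\smallskip\noindent 2) \emph{Uniqueness.} Let $W$ be a classical solution, and let $(u,m)$ solve $S_1(t_0,0,\mu)$ with $\mu\in\cD^3$. We evaluate $W$ along this equilibrium, and put $\widetilde u_t=\hW(Y_t)$ and $v=\widetilde u-u$. By Lemma~\ref{lem:chain} with $t'=T$ and by \eqref{eq:lifted}, $v$ is given by \eqref{eq:back} with $g=0$ and
\[
h_s=H(\cdot+\omega_s,Du_s,m_s)-H(\cdot+\omega_s,D\widetilde u_s,m_s)-\partial_m\hW(Y_s)[\Div j_s],
\]
where
\[
j_s=m_s\big(D_pH(\cdot+\omega_s,Du_s,m_s)-D_pH(\cdot+\omega_s,D\widetilde u_s,m_s)\big).
\]
By Lemmas~\ref{lem:flow}(b) and \ref{lem:regular}(a), $j_s\in(E^1)^d$. By (H), $\|j_s\|_E\leq C\|Dv_s\|_\infty$. So Lemma~\ref{lem:regular}(b) gives $\|h_s\|_\infty\leq C\|v_s\|_{C^1_b}$, with $C$ depending on $W$ and $\mu$. It follows that
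\[
\mE\|v_t\|_{C^1_b}\leq C\int_t^T(s-t)^{-1/\alpha}\,\mE\|v_s\|_{C^1_b}\,ds,\qquad t\in[t_0,T].
\]
By Gr\"onwall's inequality $v_{t_0}=0$, that is, $W(t_0,\cdot,\mu)=U(t_0,\cdot,\mu)$. Since $\cD^3$ is dense in $\cD$, we conclude that $W=U$.
\end{proof}

\end{document}
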